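\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\bP}{\mathbf P}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\shuff}{shuff}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf A spectral gap for the cut tree transform of the\\ Brownian continuum random tree}
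\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cut tree of a Brownian continuum random tree is again Brownian, so the transform can be iterated. We prove that the resulting Markov chain has a spectral gap: the maximal correlation between the tree and its cut tree is less than one. Hence no non-trivial statistic of the tree can be predicted from the cut tree with a small relative error. Moreover, from almost every initial tree, the iterated cut trees and the iterated shuffles converge to the Brownian tree at an exponential rate. These results come from an inequality for finite trees, with an absolute constant. It also shows that the cut tree transform of Cayley trees is an expander, and it applies to the Aldous--Pitman fragmentation of every inhomogeneous continuum random tree.
\end{abstract}

\section{Introduction}

\subsection{Motivation and literature}

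When a Brownian continuum random tree (CRT) $\cT$ is cut at the points of a Poisson process on its skeleton, it breaks into smaller and smaller fragments \cite{AP98}. Bertoin and Miermont \cite{BM} encoded the genealogy of these fragments by a real tree $\cut(\cT)$, and showed that it is another Brownian CRT. Two questions follow. What can one learn about $\cT$ from $\cut(\cT)$? And what happens when the transform is repeated? We address both with one estimate: there is a constant $\lambda<1$ such that
\begin{equation}\label{eq:intro}
\big|\Cov\big(f(\cT),g(\cut(\cT))\big)\big|\le \lambda\sqrt{\Var f(\cT)\,\Var g(\cT)}
\end{equation}
for all square-integrable functions $f$ and $g$. No regularity is required of $f$ and $g$. They may depend on arbitrarily fine details of the tree, or be indicators of arbitrarily rare events.

\paragraph{Cut trees and reconstruction.}
The random cutting of trees goes back to Meir and Moon \cite{MM}. Janson \cite{Janson} found that the number of cuts isolating the root of a large Galton--Watson tree has, after rescaling, the same limit law as the height of a random vertex. The constructions of Addario-Berry, Broutin and Holmgren \cite{ABH}, Bertoin \cite{Bertoin}, and Bertoin and Miermont \cite{BM} explain this by building a second tree from the cuts.

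Broutin and Wang \cite{BW} asked whether the first tree can be recovered from the second. They described the conditional law of $\cT$ given $\cut(\cT)$ by means of a random transform, the \emph{shuffle}, and this law is not a point mass. Addario-Berry, Dieuleveut and Goldschmidt \cite{ADG} identified additional data which make an exact reconstruction possible. Broutin, He and Wang \cite{BHW} treated the reconstruction of inhomogeneous CRTs; see also \cite{BMa,KT} for related constructions. These works concern the recovery of the whole tree. They leave open the possibility that some property of $\cT$ is determined, or nearly determined, by $\cut(\cT)$. Inequality \eqref{eq:intro} excludes this.

\paragraph{Iterating the transform.}
Albenque and Goldschmidt \cite{AG} proved that the Brownian CRT is, up to a scale factor, the unique fixed point of an operation which glues three independent trees, and that this fixed point is attractive. In \cite[Section~1.4]{ADG}, the problem is raised of proving results of this kind for cut trees. To our knowledge, even the ergodicity of the stationary chain $\cT,\cut(\cT),\cut(\cut(\cT)),\dots$ was not known.

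Some restriction on the initial tree is needed. Multiplying the distances of a tree by $c$ divides those of its cut tree by $c$, so a chain started from a rescaled Brownian CRT alternates between two laws. We show that the Brownian law attracts almost every tree and every absolutely continuous law, with an exponential rate in $L^2$. In particular it is the only absolutely continuous fixed point. The same holds for the shuffle.

\subsection{Iterating the cut trees of Cayley trees}\label{sec:cayley}

The phenomenon is already present in finite trees. Let $\bbT_n$ be the set of rooted trees on $[n]=\{1,\dots,n\}$. Given $T\in\bbT_n$, delete its vertices in a uniform random order. The tree $\cut(T)\in\bbT_n$ is defined recursively. Its root is the first vertex deleted, and the subtrees of the root are the cut trees of the components left by this deletion. If $T$ is uniform in $\bbT_n$, then so is $\cut(T)$ \cite{BWp}. Moreover, given $\cut(T)$, the edges of $T$ are obtained by joining each vertex $x$ to one uniform vertex in each of the subtrees rooted at the children of $x$ \cite{BWp,BW}.

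By some measures, $\cut(T)$ contains most of the information in $T$. Each leaf of $\cut(T)$ reveals an edge of $T$, and there are about $n/e$ leaves. The conditional entropy of $T$ given $\cut(T)$ is $O(n)$, whereas the entropy of $T$ is $(n-1)\log n$. Nevertheless, we prove that
\begin{equation}\label{eq:intro2}
\Var f(T)\le 10^6\;\bbE\big[\Var\big(f(T)\,\big|\,\cut(T)\big)\big]
\end{equation}
for every $n$ and every function $f$. Thus the Markov chain $T\mapsto\cut(T)$, on $n^{n-1}$ states, has a spectral gap which is bounded below independently of $n$.

\subsection{An overview of the paper}

We prove an inequality more general than \eqref{eq:intro2}, and obtain \eqref{eq:intro} in the limit. We build the tree by adding its edges in the reverse order of their removal, as in Pitman's construction of the additive coalescent \cite{Pitman}. This gives a decomposition $\Var f=\sum_k v_k$, where $v_k$ is the variance revealed when a forest with $k$ components receives its next edge. This edge is chosen in two stages: first the components which it joins, then its endpoint. Roughly, the cut tree remembers the first choice and forgets the second. We need to show that the second choices carry a fixed fraction of the variance. There are three steps.

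\begin{itemize}
\item We show that $(k-2)v_{k-1}\ge (k-1)v_k+v_k/9$, up to error terms which measure the effect on $f$ of moving an endpoint or reversing an edge. The sum over $k$ telescopes, and bounds $\Var f$ by the errors.
\item The effect of moving an endpoint is bounded by the variance forgotten later in the construction, when about $k/2$ components remain.
\item The effect of reversing an edge matters only when a macroscopic component is involved. We bound it by looking at the tree from a second, independent root.
\end{itemize}

The comparison of consecutive variance increments comes from the local-to-global analysis of walks on simplicial complexes; see Kaufman and Oppenheim \cite{KO}, Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}, and Guo and Mousa \cite{GM}. For spanning trees, that analysis shows that the increments are monotone, which gives a gap of order $1/n$ for the walk exchanging one edge. Here we need them to grow strictly faster than $1/k$ as $k$ decreases.

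We have not tried to optimise the constant. We also do not treat the cut trees of \cite{Dieuleveut,BWp} in which the branch points of infinite degree are cut at positive rates.

Section~\ref{sec:notation} sets up the notation. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Continuum random trees and their fragmentations}

A \emph{measured real tree} is a complete separable real tree $(\cT,d)$ with a root $\rho$ and a Borel probability measure $\mu$. Let $V_0=\rho$, and let $V_1,V_2,\dots$ be independent points with law $\mu$. We identify two trees if their matrices $(d(V_i,V_j))_{i,j\ge0}$ have the same law. The Gromov--Prokhorov topology is that of convergence in law of these matrices, and it is Polish \cite{GPW}. A tree is almost surely a measurable function of its matrix, being the limit of its finite samples.

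Cut $\cT$ at the points of a Poisson process with rate one per unit of time and per unit of length. For $i,j\ge1$, let $\tau_{ij}\in(0,\infty]$ be the time of the first cut on the geodesic from $V_i$ to $V_j$. We call the array $\tau=(\tau_{ij})_{i,j\ge1}$ the \emph{fragmentation} of $\cT$. It determines the genealogy of the fragments and their masses, since the fragment containing $V_i$ at time $t$ has mass
\[
X_i(t)=\lim_{m\to\infty}\frac1m\,\#\{j\le m:\tau_{ij}>t\}.
\]

\subsection{Cut tree and shuffle of the Brownian continuum random tree}

Let $\bP$ be the law of the Brownian CRT, coded by twice the normalised Brownian excursion \cite{Aldous}. We use the following two results.

\begin{prop}[\cite{BM,BW}]\label{prop:known}
Let $\cT$ have law $\bP$.
\begin{enumerate}[a)]
\item The numbers
\[
\delta(0,i)=\int_0^\infty X_i(t)\,dt,\qquad \delta(i,j)=\int_{\tau_{ij}}^\infty\big(X_i(t)+X_j(t)\big)\,dt,\qquad i,j\ge1,
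\]
are the distances between the root and an i.i.d.\ sample of a measured real tree $\cut(\cT)$, which has law $\bP$.
\item There is a random transform $\shuff$, defined for $\bP$-almost every tree, such that
\[
(\cT,\shuff(\cT))\eqd(\cut(\cT),\cT).
\]
\end{enumerate}
\end{prop}

In particular, $\cut(\cT)$ is a measurable function of $\tau$.

\subsection{Weighted trees and the record of their destruction}

Let $n\ge2$, and let $p$ be a probability measure on $[n]$ which gives positive mass to every vertex. A \emph{$p$-sample} of a set $A\subset[n]$ is a vertex with law $p(\cdot\mid A)$. We write $\langle g\rangle_A$ and $\Var_A g$ for the mean and the variance of a function $g$ under this law.

We regard a rooted forest on $[n]$ as a set of arcs $x\to y$, where $y$ is the parent of $x$. A \emph{$p$-tree} is a random element $T$ of $\bbT_n$ such that
\[
\bbP(T=t)=\prod_{(x\to y)\in t}p_y.
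\]
These numbers sum to one by Cayley's multinomial formula; see \cite{Pitman}. If $p$ is uniform, then $T$ is uniform in $\bbT_n$. We write $T^\circ$ for the underlying unrooted tree.

Enumerate the arcs of $T$ in a uniform random order as
\[
e_1=(x_1\to y_1),\ \dots,\ e_{n-1}=(x_{n-1}\to y_{n-1}),
\]
and let $x_n$ be the root. For $1\le k\le n$, let $F_k$ be the rooted forest on $[n]$ with arcs $e_k,\dots,e_{n-1}$. It has $k$ components. Put $\cF_k=\sigma(e_k,\dots,e_{n-1})$. These $\sigma$-fields increase as $k$ decreases.

\begin{lem}\label{lem:forest}
For every rooted forest $F$ on $[n]$,
\begin{equation}\label{eq:forest}
\bbP(T\supset F)=\prod_{(x\to y)\in F}p_y .
\end{equation}
Given $\cF_k$, the tree $T$ is a $p$-tree conditioned to contain $F_k$, and its other arcs are in a uniform order. Given the unoriented edges of $F_k$ and their numbers, the roots of its components are independent $p$-samples of these components. In particular, $x_n$ has law $p$ and is independent of $T^\circ$ and of the numbering of its edges.
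\end{lem}

\begin{proof}
To complete $F$ into a tree, choose a rooted tree on its set of components, and then choose a parent for each root in the prescribed component. The total weight of these choices is one, by Cayley's formula applied to the masses of the components. This gives \eqref{eq:forest}. The second statement holds because the order is uniform. The remaining ones follow by writing the right side of \eqref{eq:forest} as $\prod_v p_v^{\deg_F(v)-1}\prod_{r\text{ root of }F}p_r$.
\end{proof}

Let $\Pi_k$ be the partition of $[n]$ into the components of $F_k$. Let $\Xi_k$ be the partition of $\{x_k,\dots,x_n\}$ into the components of the subgraph of $T$ induced on this set. Thus $(\Pi_k)$ describes the destruction of $T$ by deleting edges, and $(\Xi_k)$ its destruction by deleting vertices. The \emph{record} of the destruction is
\[
\cC=(x_k,\Pi_k,\Xi_k)_{1\le k\le n}.
\]
The following lemma describes what the record forgets.

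\begin{lem}\label{lem:move}
Suppose that $y_k$ belongs to a block $B$ of $\Xi_{k+1}$. Replacing $y_k$ by any other vertex of $B$ gives a rooted tree with numbered arcs which has the same record.
\end{lem}

\begin{proof}
The set $B$ is connected by arcs with both ends in $\{x_{k+1},\dots,x_n\}$, and these arcs belong to $F_{k+1}$. So the new graph is a tree, still rooted at $x_n$. If $j>k$, the arc $e_k$ belongs to neither of the graphs defining $\Pi_j$ and $\Xi_j$. If $j\le k$, both graphs contain $e_k$ and the arcs connecting $B$. In each case the components are unchanged.
\end{proof}

\section{The spectral gap}\label{sec:results}

Throughout, $\lambda=(1-10^{-6})^{1/2}$. Our main result is the following inequality, whose constant depends neither on $n$ nor on $p$.

\begin{thm}\label{thm:main}
Let $T$ be a $p$-tree, and let $\cC$ be the record of its destruction. For every real function $f$ of the unrooted tree $T^\circ$,
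\[
\Var f\le 10^6\;\bbE\big[\Var(f\mid\cC)\big].
\]
Equivalently, $\Var\bbE[f\mid\cC]\le\lambda^2\Var f$.
\end{thm}

For uniform weights, this concerns the transform of Section~\ref{sec:cayley}.

\begin{cor}\label{cor:cayley}
Let $T$ be uniform in $\bbT_n$. For all real functions $f,g$ on $\bbT_n$,
\[
\big|\Cov\big(f(T),g(\cut(T))\big)\big|\le\lambda\sqrt{\Var f(T)\,\Var g(T)}.
\]
In particular, $\bbP(\cut(T)\notin A\mid T\in A)\ge(1-\lambda)/2$ for every nonempty $A\subset\bbT_n$ with $|A|\le|\bbT_n|/2$.
\end{cor}

A $p$-tree becomes a measured real tree when it is equipped with the measure $p$ and its edges are replaced by segments of a common deterministic length. We call it a \emph{rescaled $p$-tree}. The limits in law of rescaled $p$-trees include the Brownian CRT \cite{Aldous} and all the inhomogeneous CRTs of \cite{CP,AP00}.

\begin{thm}\label{thm:continuum}
Let $\cT$ be a limit in law of rescaled $p$-trees for the Gromov--Prokhorov topology, and let $\tau$ be its fragmentation. For all square-integrable $f(\cT)$ and $g(\tau)$,
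\[
\big|\Cov\big(f(\cT),g(\tau)\big)\big|\le\lambda\sqrt{\Var f(\cT)\,\Var g(\tau)}.
\]
In particular, \eqref{eq:intro} holds for the Brownian CRT, and every estimator of $f(\cT)$ based on $\cut(\cT)$ has mean square error at least $10^{-6}\Var f(\cT)$.
\end{thm}

\begin{thm}\label{thm:iterate}
Let $(\cT_r)_{r\ge0}$ be the Markov chain obtained by iterating $\cut$, or the one obtained by iterating $\shuff$.
\begin{enumerate}[a)]
\item If $\cT_0$ has law $\bP$, then for all $f,g\in L^2(\bP)$,
\[
\big|\Cov\big(f(\cT_0),g(\cT_r)\big)\big|\le\lambda^r\sqrt{\Var_{\bP}f\,\Var_{\bP}g}.
\]
\item If the law of $\cT_0$ has a density $\varrho$ with respect to $\bP$, then the law of $\cT_r$ converges to $\bP$ in total variation. The distance is at most $\frac12\lambda^r\|\varrho-1\|_{L^2(\bP)}$.
\item For $\bP$-almost every deterministic initial tree, the law of $\cT_r$ converges weakly to $\bP$. Moreover, for each $g\in L^2(\bP)$ and each $\lambda'>\lambda$,
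\[
\bbE[g(\cT_r)\mid\cT_0=t]=\int g\,d\bP+o\big((\lambda')^r\big)\qquad\text{for $\bP$-almost every $t$.}
\]
\end{enumerate}
\end{thm}

\section{The variance decomposition and the proofs}\label{sec:proofs}

Until the end of the proof of Theorem~\ref{thm:main}, we fix $n$, $p$ and a function $f$ of $T^\circ$. We write
\[
u(\cC)=\bbE[f\mid\cC],\qquad \cE=\bbE\big[(f-u(\cC))^2\big].
\]

\subsection{Revealing the arcs one at a time}\label{sec:reveal}

For a rooted forest $F$, put $f(F)=\bbE[f\mid T\supset F]$. Then $f(F_k)=\bbE[f\mid\cF_k]$, and hence
\[
\Var f=\sum_{k=2}^n v_k,\qquad v_k=\bbE\big[(f(F_{k-1})-f(F_k))^2\big].
\]

Fix $k\ge2$. Let $A_1,\dots,A_k$ be the components of $F_k$, listed by their least elements. Let $r_i$ be the root of $A_i$, and let $a_i=p(A_i)$. For $i\ne j$, we write $i\to j$ for the event that the parent of $r_i$ in $T$ lies in $A_j$. We call the ordered pair $\alpha=ij$ a \emph{type}, identify it with this event, and put $w_\alpha=a_j$. Two types $ij$ and $i'j'$ are \emph{compatible} if $i\ne i'$ and $i'j'\ne ji$.

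By \eqref{eq:forest}, given $\cF_k$, a type $\alpha$ occurs with probability $w_\alpha$. Two compatible types $\alpha,\beta$ occur together with probability $w_\alpha w_\beta$, and the two parents are then independent $p$-samples of their components. Also,
\[
\sum_\alpha w_\alpha=k-1,\qquad \sum_{\beta\text{ compatible with }\alpha}w_\beta=k-2 .
\]
For a type $\alpha$, and for a compatible pair $\{\alpha,\beta\}$, define
\[
\varphi_\alpha=\bbE[f\mid\cF_k,\alpha]-f(F_k),\qquad
\psi_{\alpha,\beta}=\bbE[f\mid\cF_k,\alpha\cap\beta]-f(F_k).
\]
Put $c_{ij}=a_ia_j^2/(a_i+a_j)$, so that $c_{ij}+c_{ji}=a_ia_j$. In what follows, sums over several indices are over distinct indices. The three error terms are
\begin{align*}
D_k&=\frac1{k-1}\,\bbE\sum_{l,j}a_j\Var_{A_j}f\big(F_k+(r_l\to\cdot)\big),\\
R_k&=\frac1{k-1}\,\bbE\sum_{l,i,j}c_{ij}\,(\psi_{li,ij}-\psi_{lj,ij})^2,\\
O_k&=\frac1{k-1}\,\bbE\sum_{i<j}\one_{\{\max(a_i,a_j)>1/36\}}\,a_ia_j\,(\varphi_{ij}-\varphi_{ji})^2 .
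\end{align*}
The first measures the effect of moving a parent inside a component. The second measures the effect of moving it between two adjacent components; note that $R_2=0$. The third measures the effect of reversing the direction in which two components are joined.

\subsection{Comparing two consecutive steps}

\begin{lem}\label{lem:local}
We have $\Var f\le\sum_{k=2}^n(10D_k+144R_k+18O_k)$.
\end{lem}

\begin{proof}
Let $S=\sum_\alpha w_\alpha\varphi_\alpha^2$. Given $\cF_k$, the arc $e_{k-1}$ has type $\alpha$ with probability $w_\alpha/(k-1)$. Conditioning on this type gives
\begin{equation}\label{eq:onestep}
\sum_\alpha w_\alpha\varphi_\alpha=0,\qquad \bbE S=(k-1)(v_k-D_k).
\end{equation}
For $k=2$ we have $a_1+a_2=1$ and $S=a_1a_2(\varphi_{12}-\varphi_{21})^2$, so that
\begin{equation}\label{eq:v2}
v_2=D_2+O_2 .
\end{equation}

Now let $k\ge3$. For functions of unordered compatible pairs, we use the inner product
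\[
(\chi,\chi')=\sum_{\{\alpha,\beta\}}w_\alpha w_\beta\,\chi_{\alpha,\beta}\,\chi'_{\alpha,\beta}
\]
and the associated norm.

\emph{The variance of two steps.} We claim that
\begin{equation}\label{eq:twostep}
\binom{k-1}2(v_k+v_{k-1})\ge\bbE\|\psi\|^2+(k-1)(k-2)D_k .
\end{equation}
Indeed, $v_k+v_{k-1}=\bbE[(f(F_{k-2})-f(F_k))^2]$. Given $\cF_k$, the types of $e_{k-1}$ and $e_{k-2}$ form the pair $\{\alpha,\beta\}$ with probability $w_\alpha w_\beta/\binom{k-1}2$. Given this pair, $f(F_{k-2})$ is a function of two independent parents. Let $s_{\alpha,\beta}$ be the variance of its conditional expectation given the parent for $\alpha$. The conditional second moment of $f(F_{k-2})-f(F_k)$ is then at least $\psi_{\alpha,\beta}^2+s_{\alpha,\beta}+s_{\beta,\alpha}$.

For $\alpha=lj$, the function $f(F_k+(r_l\to\cdot))$ on $A_j$ is the average of these conditional expectations over $\beta$, with weights $w_\beta/(k-2)$. By the convexity of the variance,
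\[
\sum_\beta w_\beta s_{\alpha,\beta}\ge(k-2)\Var_{A_j}f\big(F_k+(r_l\to\cdot)\big).
\]
Multiplying by $w_\alpha$ and summing proves \eqref{eq:twostep}.

\emph{Two test functions.} We bound $\|\psi\|$ from below by duality. First let $\Phi_{\alpha,\beta}=\varphi_\alpha+\varphi_\beta$. Since $\sum_\beta w_\beta\psi_{\alpha,\beta}=(k-2)\varphi_\alpha$, we have
\begin{equation}\label{eq:psiPhi}
(\psi,\Phi)=(k-2)S .
\end{equation}
Put $b_l=\sum_{j\ne l}a_j\varphi_{lj}$. Expand $(\sum_\alpha w_\alpha\varphi_\alpha)^2=0$ and separate the pairs which are not compatible. This gives
\begin{equation}\label{eq:Phi}
\|\Phi\|^2=(k-2)S-N,\qquad N=\sum_l b_l^2+\sum_{i,j}a_ia_j\varphi_{ij}\varphi_{ji}.
\end{equation}

Next, define $\Theta$ by requiring that, for all $\chi$,
\[
(\Theta,\chi)=\sum_{l,i,j}c_{ij}\,(\varphi_{li}-\varphi_{lj})\,(\chi_{li,ij}-\chi_{lj,ij}).
\]
Let $Q=(\Theta,\Phi)$. Using $c_{ij}+c_{ji}=a_ia_j$, we find
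\begin{equation}\label{eq:Q}
Q=\sum_{l,i,j}c_{ij}(\varphi_{li}-\varphi_{lj})^2
=\frac12\sum_{l,i,j}a_ia_j(\varphi_{li}-\varphi_{lj})^2
=S-\sum_{i,j}a_ia_j\varphi_{ij}^2-\sum_l b_l^2 .
\end{equation}
In particular $0\le Q\le S$. In the sum defining $\Theta$, the pair $\{li,ij\}$ appears once and has weight $a_ia_j$. The pair $\{lj,ij\}$ appears twice and has weight $a_j^2$. Therefore
\begin{equation}\label{eq:Theta}
\begin{split}
\|\Theta\|^2&\le\sum_{l,i,j}c_{ij}^2\Big(\frac1{a_ia_j}+\frac2{a_j^2}\Big)(\varphi_{li}-\varphi_{lj})^2\\
&=\frac12\sum_{l,i,j}a_ia_j\,\frac{a_i^2+4a_ia_j+a_j^2}{(a_i+a_j)^2}\,(\varphi_{li}-\varphi_{lj})^2\le\frac32\,Q .
\end{split}
\end{equation}
Let $R$ and $O$ denote the random sums in the definitions of $R_k$ and $O_k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:psiTheta}
\frac43(\psi,\Theta)\le\frac43\sqrt{QR}\le\frac S{18}+8R .
\end{equation}

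\emph{The lower bound.} Apply $\|\psi\|^2\ge2(\psi,\chi)-\|\chi\|^2$ with $\chi=\Phi-\frac23\Theta$. By \eqref{eq:psiPhi}--\eqref{eq:psiTheta},
\[
\|\psi\|^2\ge(k-2)S+N+\frac23Q-\frac S{18}-8R .
\]
From \eqref{eq:Phi} and \eqref{eq:Q},
\[
N+\frac23Q\ge\frac23S-\sum_{i<j}a_ia_j(\varphi_{ij}-\varphi_{ji})^2 .
\]
If $a_i,a_j\le1/36$, the corresponding term of the last sum is at most $(a_j\varphi_{ij}^2+a_i\varphi_{ji}^2)/18$. So this sum is at most $S/18+O$, and
\[
\|\psi\|^2\ge\Big(k-2+\frac59\Big)S-8R-O .
\]
Insert this in \eqref{eq:twostep}, use \eqref{eq:onestep}, and multiply by $2/(k-1)$. We obtain
\[
(k-2)v_{k-1}\ge(k-1)v_k+\frac19v_k-\frac{10}9D_k-16R_k-2O_k .
\]
The sum over $3\le k\le n$ telescopes, and yields
\[
\sum_{k=3}^nv_k\le9v_2+\sum_{k=3}^n(10D_k+144R_k+18O_k).
\]
Adding $v_2$ and using \eqref{eq:v2} completes the proof.
\end{proof}

\subsection{Postponing an arc}

We first identify a part of the variance which the record forgets. For this we reveal the root at the start, and put $\cF_k^*=\sigma(x_n,e_k,\dots,e_{n-1})$. The partition $\Xi_k$ is $\cF_k^*$-measurable.

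For $2\le k\le n$, let $B_k$ be the block of $\Xi_k$ containing $y_{k-1}$. If there is no such block, let $B_k=\{y_{k-1}\}$. Lemma~\ref{lem:move} and the product form of the law of $T$ give the following property.
\begin{quote}
$(*)$ Given $x_{k-1}$, $B_k$ and all the numbered arcs other than $e_{k-1}$, the record $\cC$ is determined, and $y_{k-1}$ is a $p$-sample of $B_k$.
\end{quote}
For $y\in B_k$, let $g_k(y)$ be the mean of $f$ for a $p$-tree conditioned to have root $x_n$ and to contain $F_k+(x_{k-1}\to y)$. Thus $g_k(y_{k-1})=\bbE[f\mid\cF^*_{k-1}]$. Put $L_k=\bbE[\Var_{B_k}g_k]$.

\begin{lem}\label{lem:loss}
We have $\sum_{k=2}^nL_k\le\cE$.
\end{lem}

\begin{proof}
The variable $Z_k=g_k(y_{k-1})-\langle g_k\rangle_{B_k}$ is $\cF_{k-1}^*$-measurable. It is centred under the conditioning in $(*)$. Hence the $Z_k$ are orthogonal to each other and to $u(\cC)$, and $\bbE[fZ_k]=\bbE[Z_k^2]=L_k$. Therefore
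\[
\sum_kL_k=\bbE\Big[(f-u(\cC))\sum_kZ_k\Big]\le\Big(\cE\sum_kL_k\Big)^{1/2}.\qedhere
\]
\end{proof}

The moves in $D_k$ and $R_k$ can change the record. They no longer do so if the arc being moved is added after the vertices concerned have joined a common block. Since $f$ does not depend on the order of the arcs, we are free to postpone this arc.

\begin{lem}\label{lem:postpone}
We have $\sum_{k=2}^nD_k\le16\,\cE$ and $\sum_{k=2}^nR_k\le48\,\cE$.
\end{lem}

\begin{proof}
Fix $k$, and let $m=\max(2,\lfloor k/2\rfloor)$. Each value of $m$ arises from at most four values of $k$. By Lemma~\ref{lem:loss}, it suffices to prove that
\begin{equation}\label{eq:postpone}
D_k\le4L_m,\qquad R_k\le12L_m .
\end{equation}
In the rest of the proof, probabilities and expectations are conditional on $\cF_k$. We consider an event $J$ and a set $A$ of one of two forms:
\begin{enumerate}[(i)]
\item $J=\{l\to j\}$ and $A=A_j$, so that $\bbP(J)=a_j$;
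\item $J=\{i\to j\}\cap(\{l\to i\}\cup\{l\to j\})$ and $A=A_i\cup A_j$, so that $\bbP(J)=a_j(a_i+a_j)$.
\end{enumerate}
Let
\[
E=J\cap\{x_{m-1}=r_l\}\cap\big\{A\subset\{x_m,\dots,x_n\}\big\}.
\]
This event belongs to $\cF^*_{m-1}$. On $E$, the set $A$ is connected and contains $y_{m-1}$, so that $A\subset B_m$.

Given a tree $T$ in $J$, the event $E$ asks that one specified arc have number $m-1$, and that at most two others have numbers in $\{m,\dots,k-1\}$. The second condition follows from the first if $k\le5$. For $k\ge6$, its conditional probability is at least $\frac{(k-m)(k-m-1)}{(k-2)(k-3)}\ge\frac14$. So, on $J$,
\begin{equation}\label{eq:cost}
\bbP(E\mid T)\ge\frac1{4(k-1)} ,
\end{equation}
and this probability depends on $T$ only through whether $r_j$ is its root.

Let $\widehat\bbP$ be the probability measure with density $\one_E/(\bbP(J)\,\bbP(E\mid T))$. This density is $\cF^*_{m-1}$-measurable, and under $\widehat\bbP$ the tree $T$ has law $\bbP(\cdot\mid J)$. For $y\in A$, let $T^y$ be obtained from $T$ by making $y$ the parent of $r_l$. Given $J$, the parent of $r_l$ is independent of the other arcs. Hence
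\begin{equation}\label{eq:transfer}
\bbE[f\mid J,\ r_l\to y]=\widehat\bbE\,[f(T^y)]=\widehat\bbE\,[g_m(y)],\qquad y\in A.
\end{equation}
For the second equality, we condition on $\cF^*_{m-1}$ and use $(*)$.

\emph{The bound on $D_k$.} In case (i), \eqref{eq:transfer}, the convexity of the variance and \eqref{eq:cost} give
\[
a_j\Var_{A_j}f\big(F_k+(r_l\to\cdot)\big)\le\bbP(J)\,\widehat\bbE\big[\Var_{A_j}g_m\big]\le4(k-1)\,\bbE\big[\one_E\Var_{A_j}g_m\big].
\]
Sum over $l$ and $j$, and condition on $(\cF_m^*,x_{m-1},B_m)$. At most one value of $l$ contributes. If $A_j\subset B_m$, then $y_{m-1}\in A_j$ with conditional probability $a_j/p(B_m)$. Since
\[
\sum_{j:A_j\subset B_m}\frac{a_j}{p(B_m)}\Var_{A_j}g_m\le\Var_{B_m}g_m,
\]
the first bound in \eqref{eq:postpone} follows by averaging over $\cF_k$.

\emph{The bound on $R_k$.} For $A_i\subset B_m$, let $\gamma_i=\langle g_m\rangle_{A_i}-\langle g_m\rangle_{B_m}$. In case (ii), \eqref{eq:transfer} gives
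\[
\psi_{li,ij}-\psi_{lj,ij}=\widehat\bbE\,[\gamma_i-\gamma_j].
\]
A component may have many neighbours, and we compensate for this by a weight. Write $i\sim q$ if an arc of $F_m$ joins the distinct components $A_i$ and $A_q$, and put
\[
W_i=\sum_{q\sim i}\frac{a_q}{a_i+a_q}.
\]
On $E$, the arc from $r_i$ to $A_j$ contributes $1$ to $W_i+W_j$, and the index $l$ contributes nothing. For any other index $q$, by \eqref{eq:forest}, an arc of $T$ joins $A_q$ and $A_i$ with probability at most $a_i+a_q$ given $J$. The same holds with $j$ in place of $i$. Therefore $\widehat\bbE[W_i+W_j]\le3$.

Now $c_{ij}=\bbP(J)\,a_ia_j/(a_i+a_j)^2$. By the Cauchy--Schwarz inequality and \eqref{eq:cost},
\[
c_{ij}(\psi_{li,ij}-\psi_{lj,ij})^2\le12(k-1)\,\bbE\bigg[\one_E\,\frac{a_ia_j}{(a_i+a_j)^2}\,\frac{(\gamma_i-\gamma_j)^2}{W_i+W_j}\bigg].
\]
Sum over $l,i,j$, and condition again on $(\cF_m^*,x_{m-1},B_m)$. If $A_i\cup A_j\subset B_m$, then $y_{m-1}$ lies in this union with conditional probability $(a_i+a_j)/p(B_m)$. The sum of the terms in brackets thus has conditional expectation at most
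\[
\frac1{p(B_m)}\sum_{\substack{i<j,\ i\sim j\\ A_i\cup A_j\subset B_m}}\frac{a_ia_j}{a_i+a_j}\,\frac{(\gamma_i-\gamma_j)^2}{W_i+W_j}
\ \le\ \frac1{p(B_m)}\sum_{i:A_i\subset B_m}a_i\gamma_i^2\ \le\ \Var_{B_m}g_m .
\]
Here the first inequality uses $(\gamma_i-\gamma_j)^2/(W_i+W_j)\le\gamma_i^2/W_i+\gamma_j^2/W_j$ and the definition of $W_i$. This proves the second bound in \eqref{eq:postpone}.
\end{proof}

\subsection{Changing the root}

So far we have not used the assumption that $f$ does not depend on the root. It is needed, since the root is part of the record, and it enters in the bound on $O_k$.

\begin{lem}\label{lem:orient}
We have $\sum_{k=2}^nO_k\le6\sum_{k=2}^nD_k+47952\,\cE$.
\end{lem}

\begin{proof}
Let $\rho'$ be an independent vertex with law $p$. Root $T^\circ$ at $\rho'$, keep the numbering of its edges, and let $\cC'$ be the resulting record. Put $h=f-u(\cC')$. By the last statement of Lemma~\ref{lem:forest}, $\bbE[h^2]=\cE$. Define
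\[
\eta=\bbE[h^2\mid\cF_1]^{1/2},\qquad \xi_k=\bbE[\eta\mid\cF_k].
\]
Then $\xi_n,\dots,\xi_1$ is a nonnegative martingale, and Doob's inequality gives
\begin{equation}\label{eq:doob}
\bbE\big[\max_k\xi_k^2\big]\le4\cE .
\end{equation}

\emph{One pair of components.} Fix the numbered forest $F_k$ and two components $A_i,A_j$ with $a_i>1/36$. If both masses exceed $1/36$, we take $i<j$. For $x\in A_i$, $y\in A_j$ and $z\in A_i\cup A_j$, form a forest $F^{xyz}$ as follows: add the edge $\{x,y\}$ with number $k-1$, and root the merged component at $z$. This is a possible value of the numbered forest $F_{k-1}$. Let $H(x,y,z)$ and $\xi(x,y,z)$ be the corresponding values of $f(F_{k-1})$ and $\xi_{k-1}$. Then
\begin{equation}\label{eq:phiH}
\varphi_{ij}-\varphi_{ji}=\langle H(r_i,\cdot,r_j)\rangle_{A_j}-\langle H(\cdot,r_j,r_i)\rangle_{A_i}.
\end{equation}

To complete $F^{xyz}$ into a numbered tree, we must give, for each component but one, the number and the head of the arc leaving its root. Call these data $\cD$. Their conditional law depends only on the partition into components, and so does not depend on $(x,y,z)$.

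Fix $y$, $\cD$ and a vertex $\rho'\in A_i$. We claim that $\cC'$ then does not depend on $x$ or $z$. Orient the tree towards $\rho'$. The arc numbered $k-1$ is $y\to x$. Each vertex of $A_i$ is either $\rho'$ or the tail of an arc numbered at least $k$. By Lemma~\ref{lem:move}, moving $x$ within $A_i$ does not change $\cC'$.

If $\cD$ assigns no arc to the merged component, then $z$ has no effect on $T^\circ$. Otherwise, it assigns an edge with number at most $k-2$, which in the new orientation points to $z$. Each vertex of $A_i\cup A_j$ is either $\rho'$ or the tail of an arc numbered at least $k-1$. By Lemma~\ref{lem:move} again, moving $z$ does not change $\cC'$. This proves the claim.

It follows that
\[
G(y)=\bbE\big[u(\cC')\,\big|\,F_{k-1}=F^{xyz},\ \rho'\in A_i\big]
\]
does not depend on $x$ or $z$; the conditioning here includes the numbers of the edges. As $\rho'$ is independent of the tree, $H(x,y,z)-G(y)$ is the mean of $h$ under the same conditioning. By the Cauchy--Schwarz inequality, $\bbE[\,|h|\mid\cF_1,\rho'\in A_i]\le\eta/\sqrt{a_i}\le6\eta$. Hence
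\begin{equation}\label{eq:HG}
|H(x,y,z)-G(y)|\le6\,\xi(x,y,z).
\end{equation}

Put $\zeta_{ij}=\langle\xi(r_i,\cdot,r_j)^2\rangle_{A_j}$ and $\zeta_{ji}=\langle\xi(\cdot,r_j,r_i)^2\rangle_{A_i}$. From \eqref{eq:phiH} and \eqref{eq:HG},
\begin{align*}
(\varphi_{ij}-\varphi_{ji})^2&\le3\big(\langle G\rangle_{A_j}-G(r_j)\big)^2+108(\zeta_{ij}+\zeta_{ji}),\\
\Var_{A_j}G&\le2\Var_{A_j}H(r_i,\cdot,r_j)+72\,\zeta_{ij}.
\end{align*}
The forests $F^{xyz}$, and so the function $G$, do not depend on $r_j$. By Lemma~\ref{lem:forest}, given the unoriented numbered forest and the other roots, $r_j$ is a $p$-sample of $A_j$. Averaging over $r_j$ therefore turns $(\langle G\rangle_{A_j}-G(r_j))^2$ into $\Var_{A_j}G$. So the conditional mean of $(\varphi_{ij}-\varphi_{ji})^2$ is at most that of
\begin{equation}\label{eq:onepair}
6\Var_{A_j}f\big(F_k+(r_i\to\cdot)\big)+324(\zeta_{ij}+\zeta_{ji}).
\end{equation}

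\emph{Summing over the pairs and the steps.} Let $a$ and $a'$ be the masses of the components of $F_k$ containing $x_{k-1}$ and $y_{k-1}$, respectively. Put
\[
\kappa_k=a\,\one_{\{\max(a,a')>1/36\}}.
\]
Given $\cF_k$, the arc $e_{k-1}$ has type $ij$ with probability $a_j/(k-1)$. In that case $a=a_i$, and $\xi_{k-1}^2$ has conditional mean $\zeta_{ij}$. The same holds with $i$ and $j$ exchanged. Multiplying \eqref{eq:onepair} by $a_ia_j/(k-1)$ and summing over the pairs, we obtain
\begin{equation}\label{eq:Ok}
O_k\le6D_k+324\,\bbE[\kappa_k\xi_{k-1}^2].
\end{equation}

We finish with the classical argument for the martingale Carleson embedding. Given $\cF_k$ and the unordered pair of components which merge, the mean of $\kappa_k$ is
\[
\frac{2aa'}{a+a'}\,\one_{\{\max(a,a')>1/36\}}\le36\cdot2aa'.
\]
Now $2aa'$ is the increase, at this step, of the sum of the squared masses of the components. These increases add up to at most one. Setting $\kappa_{n+1}=0$, and using $\kappa_{s+1}\le1$, we get
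\[
\bbE\Big[\sum_{k=2}^{s+1}\kappa_k\,\Big|\,\cF_s\Big]\le37,\qquad1\le s\le n .
\]
Let $Y_s=\max_{k\ge s}\xi_k^2$ and $Y_{n+1}=0$. The difference $Y_s-Y_{s+1}$ is nonnegative and $\cF_s$-measurable, and $\xi_{k-1}^2\le\sum_{s\ge k-1}(Y_s-Y_{s+1})$. Hence, by \eqref{eq:doob},
\[
\sum_{k=2}^n\bbE[\kappa_k\xi_{k-1}^2]\le\sum_{s=1}^n\bbE\Big[(Y_s-Y_{s+1})\sum_{k=2}^{s+1}\kappa_k\Big]\le37\,\bbE Y_1\le148\,\cE .
\]
Since $324\cdot148=47952$, the lemma follows from \eqref{eq:Ok}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:cayley}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:local}, \ref{lem:postpone} and~\ref{lem:orient} give
\[
\Var f\le\big(10\cdot16+144\cdot48+18\,(96+47952)\big)\,\cE=871936\,\cE .
\]
The two statements of the theorem are equivalent because $\Var f=\cE+\Var\bbE[f\mid\cC]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
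The construction of $\cut(T)$ does not use the root of $T$. So we may replace $f$ by its average over the root, which preserves the covariance and does not increase the variance.

Take $p$ uniform in Section~\ref{sec:notation}. By Lemma~\ref{lem:forest}, $(x_1,\dots,x_n)$ is a uniform permutation independent of $T^\circ$, and we use it as the order of deletion. The subtree of $x_k$ in the cut tree has as its vertex set the block of $\Xi_k$ containing $x_k$. So the cut tree is a function of $\cC$. The first assertion now follows from Theorem~\ref{thm:main}, the Cauchy--Schwarz inequality and the uniformity of $\cut(T)$.

For the second, take $f=g=\one_A$. This gives $\bbP(\cut(T)\notin A\mid T\in A)\ge(1-\lambda)\,\bbP(T\notin A)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:continuum} and~\ref{thm:iterate}}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Let $\cT^{(n)}$ be rescaled $p$-trees converging in law to $\cT$, and let $\tau^{(n)}$ be their fragmentations.

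The times of the first cuts on the edges of $\cT^{(n)}$ are independent exponential variables with a common deterministic rate. They induce a uniform order on the edges, which is independent of their sorted values. The array $\tau^{(n)}$ is a function of the resulting partitions $(\Pi_k)$, the sorted times and the sampled vertices. The sorted times and the sampled vertices are independent of the numbered tree, and the root is independent of $T^\circ$ and $\tau^{(n)}$. Averaging $f$ over the root and applying Theorem~\ref{thm:main}, we get
\begin{equation}\label{eq:finite}
\big|\Cov\big(f(\cT^{(n)}),g(\tau^{(n)})\big)\big|\le\lambda\sqrt{\Var f(\cT^{(n)})\,\Var g(\tau^{(n)})}
\end{equation}
for all bounded measurable $f$ and $g$.

Fix $m\ge2$. In any real tree with points $V_1,\dots,V_m$, consider an unordered splitting $\pi=\{I,I^c\}$ of $[m]$ into two nonempty sets. The points of the skeleton which separate $\{V_i:i\in I\}$ from $\{V_j:j\in I^c\}$ have total length
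\[
\ell_\pi=\frac12\min_{i,i'\in I,\ j,j'\in I^c}\big(d(V_i,V_j)+d(V_{i'},V_{j'})-d(V_i,V_{i'})-d(V_j,V_{j'})\big)_+ .
\]
Given the tree and the points, $(\tau_{ij})_{i,j\le m}$ has the law of the array
\[
\big(\min\{E_\pi/\ell_\pi:\pi\text{ separates $i$ from $j$}\}\big)_{i,j\le m},
\]
where the $E_\pi$ are independent standard exponential variables. This law on $[0,\infty]^{m\times m}$ depends continuously on the distance matrix. The law of the distance matrix depends continuously on the measured tree, by the definition of the topology. Hence
\[
\big(\cT^{(n)},(\tau^{(n)}_{ij})_{i,j\le m}\big)\longrightarrow\big(\cT,(\tau_{ij})_{i,j\le m}\big)\qquad\text{in law.}
\]

So \eqref{eq:finite} passes to the limit when $f$ and $g$ are bounded and continuous, and $g$ depends on finitely many entries. Such functions are dense in the respective $L^2$ spaces, which proves the inequality.

For the Brownian CRT, $\cut(\cT)$ is a function of $\tau$ and has law $\bP$, so \eqref{eq:intro} follows. Taking $g(\cut(\cT))=\bbE[f(\cT)\mid\cut(\cT)]$ shows that this conditional expectation has variance at most $\lambda^2\Var f(\cT)$. This gives the bound on the mean square error.
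\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterate}]
Let $K$ be the transition operator of the chain, and let $K^*$ be its adjoint in $L^2(\bP)$. By Proposition~\ref{prop:known}, one of them is the operator of $\cut$ and the other is that of $\shuff$. Both preserve $\bP$. By \eqref{eq:intro}, both have norm at most $\lambda$ on the centred functions of $L^2(\bP)$. Their $r$-th powers have norm at most $\lambda^r$ on this space, which proves a).

In b), the law of $\cT_r$ has density $(K^*)^r\varrho$, and
\[
\|(K^*)^r\varrho-1\|_{L^1(\bP)}\le\lambda^r\|\varrho-1\|_{L^2(\bP)} .
\]
For a general density, approximate $\varrho$ in $L^1(\bP)$ by bounded densities, and use that $K^*$ is a contraction of $L^1(\bP)$.

For c), let $g\in L^2(\bP)$ be centred. Then
\[
\int\sum_{r\ge0}(\lambda')^{-2r}(K^rg)^2\,d\bP\le\sum_{r\ge0}(\lambda/\lambda')^{2r}\,\|g\|_{L^2(\bP)}^2<\infty ,
\]
so $K^rg=o((\lambda')^r)$ almost everywhere. Finally, apply this to a countable family of bounded continuous functions which determines weak convergence. Outside a single $\bP$-null set of initial trees, the law of $\cT_r$ then converges weakly to $\bP$.
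\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ABH} L.~Addario-Berry, N.~Broutin and C.~Holmgren. Cutting down trees with a Markov chainsaw. \emph{Ann. Appl. Probab.} 24, 2014.

\bibitem{ADG} L.~Addario-Berry, D.~Dieuleveut and C.~Goldschmidt. Inverting the cut-tree transform. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55:1349--1376, 2019.

\bibitem{AG} M.~Albenque and C.~Goldschmidt. The Brownian continuum random tree as the unique solution to a fixed point equation. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{Aldous} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21:248--289, 1993.

\bibitem{AP98} D.~Aldous and J.~Pitman. The standard additive coalescent. \emph{Ann. Probab.} 26:1703--1726, 1998.

\bibitem{AP00} D.~Aldous and J.~Pitman. Inhomogeneous continuum random trees and the entrance boundary of the additive coalescent. \emph{Probab. Theory Related Fields} 118:455--482, 2000.

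\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. arXiv:1811.01816, 2018.

\bibitem{Bertoin} J.~Bertoin. Fires on trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48:909--921, 2012.

\bibitem{BM} J.~Bertoin and G.~Miermont. The cut-tree of large Galton--Watson trees and the Brownian CRT. \emph{Ann. Appl. Probab.} 23:1469--1493, 2013.

\bibitem{BHW} N.~Broutin, H.~He and M.~Wang. Pruning, cut trees, and the reconstruction problem. Preprint, 2022.

\bibitem{BMa} N.~Broutin and J.-F.~Marckert. Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree. arXiv:2307.12260, 2023.

\bibitem{BWp} N.~Broutin and M.~Wang. Cutting down $\mathbf p$-trees and inhomogeneous continuum random trees. \emph{Bernoulli} 23:2380--2433, 2017.

\bibitem{BW} N.~Broutin and M.~Wang. Reversing the cut tree of the Brownian continuum random tree. \emph{Electron. J. Probab.} 22, no.~80, 2017.

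\bibitem{CP} M.~Camarri and J.~Pitman. Limit distributions and random trees derived from the birthday problem with unequal probabilities. \emph{Electron. J. Probab.} 5, no.~2, 2000.

\bibitem{Dieuleveut} D.~Dieuleveut. The vertex-cut-tree of Galton--Watson trees converging to a stable tree. \emph{Ann. Appl. Probab.} 25:2215--2262, 2015.

\bibitem{GPW} A.~Greven, P.~Pfaffelhuber and A.~Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145:285--322, 2009.

\bibitem{GM} H.~Guo and G.~Mousa. Local-to-global contraction in simplicial complexes. arXiv:2012.14317, 2020.

\bibitem{Janson} S.~Janson. Random cutting and records in deterministic and random trees. \emph{Random Structures Algorithms} 29:139--179, 2006.

\bibitem{KO} T.~Kaufman and I.~Oppenheim. High order random walks: beyond spectral gap. \emph{Combinatorica} 40, 2020.

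\bibitem{KT} I.~Kortchemski and P.~Th\'evenin. Coupling Bertoin's and Aldous--Pitman's representations of the additive coalescent. arXiv:2301.01153, 2023.

\bibitem{MM} A.~Meir and J.~W.~Moon. Cutting down random trees. \emph{J. Austral. Math. Soc.} 11:313--324, 1970.

\bibitem{Pitman} J.~Pitman. Coalescent random forests. \emph{J. Combin. Theory Ser. A} 85:165--193, 1999.

\end{thebibliography}
}

\end{document}
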